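\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\detp}{\operatorname{det}_{+}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Feige's inequality for matrices]{Feige's inequality for matrices and the Kadison--Singer bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1,\ldots,X_n$ be independent random positive semidefinite $d\times d$ matrices with $\sum_i\E X_i\preceq I$ and $\E\tr X_i\le\eps$. We prove that $\|\sum_iX_i\|\le(1+\sqrt\eps)^2$ with probability at least $e^{-4d}$. This is the bound of Marcus, Spielman, and Srivastava, which was known to hold with positive probability. As in Feige's inequality, the estimate is uniform in $n$, in $\eps$, and in the distributions. For small $\eps$ and the threshold $1+5\eps^{1/3}$, we obtain probability at least $e^{-2d}$, and the constant $2$ is best possible. We also extend Feige's inequality, with its original additive slack, to fixed matrices with random coefficients.
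\end{abstract}

\maketitle

\section{Introduction}

Feige \cite{Feige} discovered that first moments alone keep a sum of independent nonnegative random variables near or below its mean with constant probability. If $\xi_1,\ldots,\xi_n$ are such variables, each with expectation one, then
\begin{equation}\label{eq:feige}
\Pp\left(\sum_{i=1}^n\xi_i<n+1\right)\ge\frac1{13}.
\end{equation}
The optimal constant is $1/e$. This was shown in 2026 by Nie and Wei \cite{NW} and by Fu, Han, Wang, Yan, Zhang, and Zhou \cite{FHWYZZ}. Ling \cite{Ling} then proved Samuels' conjecture, which allows arbitrary means and thresholds, and Han and Nie \cite{HN} refined it.

For sums of matrices, the corresponding first-moment statement is the theorem with which Marcus, Spielman, and Srivastava solved the Kadison--Singer problem. They treated matrices of rank one, and Cohen and Br\"and\'en removed this restriction. We write $\|\cdot\|$ for the operator norm and $\preceq$ for the semidefinite order.

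\begin{theorem}[\cite{MSS,Cohen,Branden}]\label{thm:mss}
Let $\eps>0$, and let $X_1,\ldots,X_n$ be independent, finitely supported, random positive semidefinite $d\times d$ matrices such that
\begin{equation}\label{eq:hyp}
\sum_{i=1}^n\E X_i\preceq I\qquad\text{and}\qquad \E\tr X_i\le\eps\quad(1\le i\le n).
\end{equation}
Then $\|\sum_iX_i\|\le(1+\sqrt\eps)^2$ with positive probability.
\end{theorem}

The method of interlacing families behind Theorem~\ref{thm:mss} exhibits one good outcome, and the probability of one outcome can be arbitrarily small, even for fixed $d$. Matrix Chernoff inequalities \cite{Tropp} give high probability, but they require almost sure bounds on the summands and their thresholds grow with $d$. Some loss in $d$ is unavoidable, since probabilities multiply under independent direct sums. Feige's inequality suggests that there should be no other loss.

\begin{question}\label{q:main}
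Does the conclusion of Theorem~\ref{thm:mss} hold with probability at least $e^{-Cd}$ for an absolute constant $C$? How small can the exponent be?
\end{question}

We know of no earlier lower bound for this probability that depends on $d$ alone. Our main result answers the first part of Question~\ref{q:main}, with no change in the threshold and no assumption on the supports.

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_n$ be independent random positive semidefinite $d\times d$ matrices satisfying \eqref{eq:hyp}. Then
\[
\Pp\left(\Big\|\sum_{i=1}^nX_i\Big\|\le(1+\sqrt\eps)^2\right)\ge e^{-4d}.
\]
\end{theorem}

For diagonal matrices, this is a Feige inequality for $d$ simultaneous constraints on nonnegative random vectors. It also counts Kadison--Singer partitions. Suppose that $v_1,\ldots,v_n\in\mathbb C^d$ satisfy $\sum_iv_iv_i^*=I$ and $\|v_i\|^2\le\delta$. Then at least $e^{-4rd}r^n$ of the $r^n$ colorings of the indices with $r$ colors satisfy
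\[
\Big\|\sum_{i\in T}v_iv_i^*\Big\|\le\left(\frac1{\sqrt r}+\sqrt\delta\right)^2\quad\text{for every color class }T.
\]
To see this, color at random and let $X_i$ be the block diagonal $rd\times rd$ matrix with $rv_iv_i^*$ in the block given by the color of $i$, as in \cite{MSS}. Thus the proportion of good partitions stays bounded below as $n$ grows.

Our second result determines the best exponent, uniformly in $d$, when $\eps$ tends to zero and the threshold tends to one.

\begin{theorem}\label{thm:two}
Under the hypotheses of Theorem~\ref{thm:main}, if $\eps\le\frac1{64}$, then
\begin{equation}\label{eq:two}
\Pp\left(\Big\|\sum_{i=1}^nX_i\Big\|<1+5\eps^{1/3}\right)\ge e^{-2d}.
\end{equation}
Conversely, for every $c<2$ there is $\eta>0$ such that, for all large $d$ and every $\eps>0$, some independent matrices of rank at most one satisfy \eqref{eq:hyp} and
\[
\Pp\left(\Big\|\sum_{i=1}^nX_i\Big\|\le1+\eta\right)<e^{-cd}.
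\]
\end{theorem}

When only the coefficients are random, the square root in the threshold can be dropped, and we obtain the direct analogue of \eqref{eq:feige}.

\begin{theorem}\label{thm:coeff}
Let $M_1,\ldots,M_n$ be fixed positive semidefinite $d\times d$ matrices of trace at most one. Let $\xi_1,\ldots,\xi_n$ be independent nonnegative random variables with expectation one. Then
\[
\Pp\left(\sum_{i=1}^n\xi_iM_i\prec I+\sum_{i=1}^nM_i\right)\ge e^{-6d}.
\]
\end{theorem}

We do not determine the best exponent at the exact threshold of Theorem~\ref{thm:main}; our results place it between $2$ and $4$. For $d=1$, our constants are weaker than the known value $1/e$, and the scalar results are not used in the proofs.

Section~\ref{sec:2} proves Theorem~\ref{thm:main} by estimating the expectation of a truncated determinant after an exponential change of measure. Section~\ref{sec:3} combines this estimate with an entropy inequality to prove Theorem~\ref{thm:two}. Section~\ref{sec:4} proves Theorem~\ref{thm:coeff}.

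\section{Proof of Theorem~\ref{thm:main}}\label{sec:2}

Matrices are complex Hermitian and of size $d\times d$ unless stated otherwise. We first reduce the problem to a lower bound for the following matrix version of the positive part. The scalar positive part plays a central role in \cite{HN}.

\begin{definition}[Truncated determinant]
Set $\detp Z=\det Z$ if $Z\succ0$, and $\detp Z=0$ otherwise. For a random matrix $Z$ that is bounded above by a fixed matrix, and for $\Theta\succeq0$, put
\[
\psi(\Theta)=\log\E e^{\tr(\Theta Z)}.
\]
We write $\E_\Theta$ for expectation under the tilted measure with density $e^{\tr(\Theta Z)-\psi(\Theta)}$.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $\Theta\succeq0$ and $K\succ0$, and suppose that $\E_\Theta\detp Z\ge1/\det K$. Then, for every $c>0$,
\[
-\log\Pp(Z\succ0)\le2d(\log c-1)+\psi\left(2\Theta+\frac2cK\right)-2\psi(\Theta).
\]
\end{lemma}

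\begin{proof}
If $Z\succ0$, apply $\lambda\le e^{\lambda-1}$ to the eigenvalues of $KZ/c$, which are positive. This gives
\[
\detp Z\le\frac{(c/e)^d}{\det K}\,e^{\tr(KZ)/c}.
\]
The variable $g=e^{\tr(\Theta Z)}\detp Z$ vanishes unless $Z\succ0$. By the Cauchy--Schwarz inequality,
\[
\frac{e^{2\psi(\Theta)}}{(\det K)^2}\le(\E g)^2\le\Pp(Z\succ0)\,\E g^2\le\Pp(Z\succ0)\,\frac{(c/e)^{2d}}{(\det K)^2}\,e^{\psi(2\Theta+2K/c)}.\qedhere
\]
\end{proof}

The lower bound on the truncated determinant comes from stable polynomials. The next lemma collects standard facts of the kind used in \cite{MSS}. We include proofs in the form that we need.

\begin{definition}[Class $\mathcal P$]
Let $\mathcal P$ be the set of real polynomials $p$ on the space of Hermitian matrices such that $p-\det$ has degree less than $d$, and $p(Y+iC)\ne0$ whenever $Y$ is Hermitian and $C\succ0$. For $p\in\mathcal P$, let
\[
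\Omega_p=\{Y:p(Y+tI)>0\text{ for all }t\ge0\},\qquad \Phi^p_A=\frac{\partial_Ap}{p},
\]
where $\partial_A$ is the derivative in direction $A$. Let $p_+$ equal $p$ on $\Omega_p$ and $0$ elsewhere.
\end{definition}

The determinant belongs to $\mathcal P$, and $\Omega_{\det}$ is the positive definite cone. For $p\in\mathcal P$, the polynomial $t\mapsto p(Y+tI)$ is monic of degree $d$ and has only real zeros. The set $\Omega_p$ consists of those $Y$ for which the largest zero is negative. This zero depends continuously on $Y$, so a path that starts in $\Omega_p$ and avoids the zeros of $p$ stays in $\Omega_p$.

\begin{lemma}\label{lem:stable}
Let $p\in\mathcal P$, $Y\in\Omega_p$, and $A,B\succeq0$.
\begin{enumerate}
\item[(a)] We have $Y+A\in\Omega_p$, and $p(Y+sA)=p(Y)\prod_j(1+sa_j)$ for some $a_j\ge0$ with $\sum_ja_j=\Phi^p_A(Y)$.
\item[(b)] The function $s\mapsto\Phi_B^p(Y+sA)$ is nonnegative, nonincreasing, and convex on $[0,\infty)$.
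\item[(c)] The polynomial $q=p-\partial_Ap$ belongs to $\mathcal P$, and $\Omega_q=\{W\in\Omega_p:\Phi^p_A(W)<1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be a complex matrix with positive definite imaginary part. The polynomial $z\mapsto p(W+zB)$ has no zeros with $\Im z\ge0$. Taking its logarithmic derivative at $0$ shows that
\begin{equation}\label{eq:pick}
\Phi^p_B(W)=0\quad\text{or}\quad\Im\Phi_B^p(W)<0.
\end{equation}
We also use the classical fact that a real rational function with nonpositive imaginary part on the upper half-plane has the form
\begin{equation}\label{eq:rational}
\alpha-\gamma s+\sum_j\frac{c_j}{s-s_j},\qquad \alpha,s_j\in\mathbb R,\quad \gamma,c_j\ge0.
\end{equation}

By \eqref{eq:pick}, the function $s\mapsto\Phi_B^p(Y+sI)$ has this form. Its poles are negative and it tends to $0$ at infinity, so $\Phi^p_B(Y)\ge0$. Hence $p$ is nondecreasing in positive semidefinite directions inside $\Omega_p$, and the ray $Y+sA$, $s\ge0$, cannot leave $\Omega_p$.

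Now approximate $A$ by positive definite matrices. Hurwitz's theorem shows that $s\mapsto p(Y+sA)$ has only real zeros. They are negative, which proves (a). The same approximation shows that $s\mapsto\Phi_B^p(Y+sA)$ has the form \eqref{eq:rational} with negative poles, which proves (b).

Since $q=p(1-\Phi_A^p)$, statement \eqref{eq:pick} gives $q\in\mathcal P$. If $W\in\Omega_p$ and $\Phi^p_A(W)<1$, then (b) gives $q(W+tI)>0$ for all $t\ge0$, so $W\in\Omega_q$.

Conversely, suppose that $W\notin\Omega_p$, and let $t_0\ge0$ be the largest zero of $p(W+tI)$. Then $\partial_Ap(W+tI)\ge0$ for $t>t_0$, so $q(W+t_0I)\le0$ and $W\notin\Omega_q$. Thus $\Omega_q\subseteq\Omega_p$, and the positivity of $q$ on $\Omega_q$ gives $\Phi^p_A<1$ there.
\end{proof}

We now turn the existence argument of \cite{MSS} into an inequality. In the first half of the next proof, an estimate in expectation replaces the choice of one outcome. The second half is the barrier argument of \cite{MSS}, in which we also keep track of the value of the polynomial.

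\begin{lemma}\label{lem:det}
Let $X_1,\ldots,X_n$ be independent random positive semidefinite matrices with expectations $A_1,\ldots,A_n$. Let $K\succ0$, and suppose that $t_i=\tr(KA_i)<1$ for all $i$. If
\[
Y\succeq K^{-1}+\sum_{i=1}^n\frac{A_i}{1-t_i},
\]
then $\E\detp\left(Y-\sum_iX_i\right)\ge1/\det K$.
\end{lemma}

\begin{proof}
Let $p\in\mathcal P$, $W\in\Omega_p$, and $X\succeq0$. We claim that
\begin{equation}\label{eq:tangent}
p_+(W-X)\ge p(W)-\partial_Xp(W).
\end{equation}
This is clear if $\Phi_X^p(W)\ge1$. Otherwise, Lemma~\ref{lem:stable}(a) gives $p(W-sX)=p(W)\prod_j(1-sa_j)$ with $a_j\ge0$ and $\sum_ja_j=\Phi_X^p(W)<1$. The segment from $W$ to $W-X$ therefore stays in $\Omega_p$, and \eqref{eq:tangent} follows from $\prod_j(1-a_j)\ge1-\sum_ja_j$.

Put $p_0=\det$ and $p_i=p_{i-1}-\partial_{A_i}p_{i-1}$. The right side of \eqref{eq:tangent} is affine in $X$, and $\Omega_{p_i}\subseteq\Omega_{p_{i-1}}$. Hence
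\[
\E\,(p_{i-1})_+(W-X_i)\ge(p_i)_+(W)
\]
for every fixed Hermitian $W$. Integrating out one summand at a time gives
\begin{equation}\label{eq:mixed}
\E\detp\left(Y-\sum_{i=1}^nX_i\right)\ge(p_n)_+(Y).
\end{equation}

Put $Y_0=K^{-1}$ and $Y_i=Y_{i-1}+A_i/(1-t_i)$. We prove by induction that
\begin{equation}\label{eq:barrier}
Y_i\in\Omega_{p_i},\qquad p_i(Y_i)\ge\frac1{\det K},\qquad\Phi_B^{p_i}(Y_i)\le\tr(KB)\quad\text{for all }B\succeq0.
\end{equation}
This holds for $i=0$. For the inductive step, write $p=p_{i-1}$, $A=A_i$, $s=1/(1-t_i)$, and $\varphi=\Phi^p_A(Y_{i-1})\le t_i$. By Lemma~\ref{lem:stable}, we have $\Phi_A^p(Y_i)\le\varphi<1$, so $Y_i\in\Omega_{p_i}$. Since $s(1-\varphi)\ge1$,
\[
p_i(Y_i)=p(Y_i)\bigl(1-\Phi_A^p(Y_i)\bigr)\ge p(Y_{i-1})(1+s\varphi)(1-\varphi)\ge p(Y_{i-1}).
\]
Finally, let $g(r)=\Phi_B^p(Y_{i-1}+rA)$, which is nonincreasing and convex. Differentiating $\log p_i=\log p+\log(1-\Phi_A^p)$ and using $\partial_B\Phi^p_A=\partial_A\Phi^p_B$, we obtain
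\[
\Phi_B^{p_i}(Y_i)=g(s)-\frac{g'(s)}{1-\Phi_A^p(Y_i)}\le g(s)-sg'(s)\le g(0).
\]
This proves \eqref{eq:barrier}. Since $Y\succeq Y_n$, Lemma~\ref{lem:stable}(a) gives $(p_n)_+(Y)\ge p_n(Y_n)$, and the result follows from \eqref{eq:mixed}.
\end{proof}

To apply Lemma~\ref{lem:reduction}, we must choose $\Theta$ and $K$ without any control of the variances. The tilt has to suppress large summands, but it must not raise the threshold. A fixed point equation balances these requirements. The equation and the resulting bound are modeled on the matrix Dyson equation and the bound on its saturated self-energy operator \cite{AEK}.

\begin{lemma}\label{lem:fixed}
Let $X_1,\ldots,X_n$ be random positive semidefinite matrices with finite expectations, and let $\kappa,\eta>0$. There are $\Theta,K\succ0$ such that
\begin{equation}\label{eq:fixed}
K^{-1}=\frac1\kappa I+R,\qquad\Theta=K-\frac1\kappa K^2+\eta I,\qquad R=\sum_{i=1}^n\E\left[\bigl(1-e^{-\tr(\Theta X_i)}\bigr)X_i\right].
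\end{equation}
Moreover, if $B\succeq2\Theta$ commutes with $K$, and $b_i=\tr(BX_i)$, then
\begin{equation}\label{eq:variance}
\sum_{i=1}^n\E\left(e^{-b_i}-1+b_i\right)\le\frac12\tr(B^2K^{-2}).
\end{equation}
\end{lemma}

\begin{proof}
Given $\Theta\succeq0$, define $R$ and $K$ by the third and first equations in \eqref{eq:fixed}. Then $0\prec K\preceq\kappa I$, and both matrices depend continuously on $\Theta$. The map $\Theta\mapsto K-K^2/\kappa+\eta I$ sends the compact convex set $\{\eta I\preceq\Theta\preceq(\kappa+\eta)I\}$ into itself. Brouwer's theorem gives a solution of \eqref{eq:fixed}. For this solution, $R$ and $\Theta$ are functions of $K$, and
\begin{equation}\label{eq:super}
\Theta=KRK+\eta I\succeq KRK.
\end{equation}

For real numbers $b\ge2a>0$, the substitution $r=2s-s^2$ gives
\[
e^{-b}-1+b=b^2\int_0^1(1-s)e^{-bs}\,ds\le\frac{b^2}2\int_0^1e^{-ar}\,dr=\frac{b^2}{2a}(1-e^{-a}).
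\]
When $X_i\ne0$, apply this to $b_i$ and $a_i=\tr(\Theta X_i)$. The Cauchy--Schwarz inequality for the Frobenius inner product gives $b_i^2\le a_i\tr(B\Theta^{-1}BX_i)$. Consequently,
\[
e^{-b_i}-1+b_i\le\frac12(1-e^{-a_i})\tr(B\Theta^{-1}BX_i),
\]
and this also holds when $X_i=0$. Thus the left side of \eqref{eq:variance} is at most $\frac12\tr(B\Theta^{-1}BR)$. All these matrices commute, and \eqref{eq:super} gives $\Theta^{-1}R\preceq K^{-2}$.
\end{proof}

The main theorem follows by combining Lemmas~\ref{lem:reduction}, \ref{lem:det}, and~\ref{lem:fixed}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By adding deterministic summands of trace at most $\eps$, we may assume that $\sum_i\E X_i=I$. Put
\[
\kappa=\frac1{\sqrt\eps(1+\sqrt\eps)},\qquad\beta=\frac1{1-(\kappa+\eta)\eps},\qquad x=\frac1\kappa+\beta,
\]
where $\eta>0$ is small enough that $(\kappa+\eta)\eps<1$. As $\eta\downarrow0$, the number $x$ decreases to $(1+\sqrt\eps)^2$. Let $Z=xI-\sum_iX_i$. It suffices to show that $\Pp(Z\succ0)\ge e^{-4d}$ for all sufficiently small $\eta$.

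Take $\Theta$, $K$, and $R$ from Lemma~\ref{lem:fixed}. Then
\[
K+\Theta=2K-\frac1\kappa K^2+\eta I\preceq(\kappa+\eta)I.
\]
Put $w_i=e^{-\tr(\Theta X_i)}$. Under the tilted measure, the $X_i$ remain independent and have expectations $\widetilde A_i=\E(w_iX_i)/\E w_i$. Let $t_i=\tr(K\widetilde A_i)$. Since $e^{-a}(1-u)\ge1-a-u$ for $a,u\ge0$,
\[
(1-t_i)\E w_i=\E\bigl[w_i(1-\tr(KX_i))\bigr]\ge1-\E\tr\bigl((K+\Theta)X_i\bigr)\ge\frac1\beta.
\]
Hence $t_i<1$ and
\[
K^{-1}+\sum_{i=1}^n\frac{\widetilde A_i}{1-t_i}\preceq K^{-1}+\beta\sum_{i=1}^n\E(w_iX_i)=\frac1\kappa I+R+\beta(I-R)\preceq xI.
\]
Lemma~\ref{lem:det}, applied under the tilted measure, gives $\E_\Theta\detp Z\ge1/\det K$.

We apply Lemma~\ref{lem:reduction} with $c=3$. Let $B=2\Theta+\frac23K$. Jensen's inequality gives $\psi(\Theta)\ge(x-1)\tr\Theta$. By $\log y\le y-1$ and \eqref{eq:variance},
\[
\psi(B)=x\tr B+\sum_{i=1}^n\log\E e^{-\tr(BX_i)}\le(x-1)\tr B+\frac12\tr(B^2K^{-2}).
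\]
Therefore,
\[
-\log\Pp(Z\succ0)\le2d(\log3-1)+\frac23(x-1)\tr K+\frac12\tr(B^2K^{-2}).
\]

Let $k_1,\ldots,k_d\in(0,1]$ be the eigenvalues of $K/\kappa$. We have
\[
BK^{-1}=2\left(\frac43I-\frac1\kappa K\right)+2\eta K^{-1},\qquad(x-1)\kappa=\frac{2+\sqrt\eps}{1+\sqrt\eps}+O(\eta)\le2+O(\eta).
\]
Here and below, the implicit constants depend only on $\eps$. Since $R\preceq I$, we also have $\|K^{-1}\|\le1+1/\kappa$. It follows that
\[
-\log\Pp(Z\succ0)\le\sum_{j=1}^d\left(2(\log3-1)+\frac43k_j+2\Big(\frac43-k_j\Big)^2+O(\eta)\right).
\]
Apart from the error term, each summand is a convex function of $k_j$. Its values at $0$ and $1$ are less than $3.76$ and $1.76$, respectively. The sum is therefore at most $4d$ when $\eta$ is small.
\end{proof}

\section{The exponent \texorpdfstring{$2$}{2}}\label{sec:3}

To obtain the optimal exponent, we treat large and small summands separately. Section~\ref{sec:2} is sufficient for the small ones. For the large ones, we use $\detp$ as a test function in a one-sided logarithmic Sobolev inequality, of the type studied in \cite{Wu} and \cite[Chapter~6]{BLM}. The idea of bounding the measure of a cone through the degree of a positive harmonic function on it goes back to Friedland and Hayman \cite{FH}.

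For a nonnegative random variable $h$, write $\Ent(h)=\E(h\log h)-\E h\log\E h$. We use the subadditivity of entropy \cite[Chapter~4]{BLM}: if $h$ is a bounded nonnegative function of independent random elements, then
\begin{equation}\label{eq:subadd}
\Ent(h)\le\sum_i\E\Ent_i(h).
\end{equation}
Here $\Ent_i$, and likewise $\E_i$, is taken over the $i$th element with the others held fixed.

\begin{lemma}\label{lem:entropy}
Let $H_1,\ldots,H_n$ be independent random positive semidefinite matrices with finite expectations. Let $\beta\ge1$ and $\delta>0$, and suppose that $\Pp(H_i=0)\ge1/\beta$ for all $i$. Then the matrix
\[
Z=\delta I+\sum_{i=1}^n(\beta\E H_i-H_i)
\]
satisfies
\[
\E\left[\mathbf 1_{\{Z\succ0\}}\,e^{-2\delta\tr(Z^{-1})}\right]\ge e^{-2d}.
\]
\end{lemma}

\begin{proof}
Let $f=\detp Z$. This variable is bounded, and it is positive when all $H_i$ vanish, so $\E f^2>0$. Products containing $Z^{-1}$ are understood to be zero unless $Z\succ0$.

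Put $Z_i=Z+H_i$ and $f_i=\detp Z_i$, neither of which depends on $H_i$. If $f_i=0$, then $f=0$, and we set $g_i=0$. If $f_i>0$, put
\[
W_i=Z_i^{-1/2}H_iZ_i^{-1/2},\qquad g_i=\detp(I-W_i)\in[0,1].
\]
In both cases, $f=f_ig_i$. For $g\in[0,1]$, we have
\[
g^2\log g^2-g^2+1\le2(1-g)^2.
\]
Indeed, the right side minus the left side vanishes at $1$ and has derivative $-4(1-g+g\log g)\le0$. Since $y\log y\ge y-1$, it follows that $\Ent_i(g_i^2)\le2\E_i(1-g_i)^2$. By \eqref{eq:subadd},
\begin{equation}\label{eq:lsi}
\Ent(f^2)\le2\sum_{i=1}^n\E\left[f_i^2(1-g_i)^2\right].
\end{equation}

We bound the right side using the identity
\begin{equation}\label{eq:euler}
d=\tr(Z^{-1}Z)=\delta\tr(Z^{-1})+\sum_{i=1}^n\Bigl(\beta\tr(Z^{-1}\E H_i)-\tr(Z^{-1}H_i)\Bigr),
\end{equation}
valid when $Z\succ0$. Fix all matrices other than $H_i$, and suppose that $f_i>0$. We always have $\tr W_i\ge1-g_i$. When $Z\succ0$, we also have $Z^{-1}\succeq Z_i^{-1}$, and so
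\[
\tr(Z^{-1}\E H_i)\ge\tr(Z_i^{-1}\E H_i)=\E_i\tr W_i\ge\E_i(1-g_i).
\]
Moreover, $\beta\E_ig_i^2\ge\beta\Pp(H_i=0)\ge1$. Thus
\[
\E_i\left[g_i^2\,\beta\tr(Z^{-1}\E H_i)\right]\ge\E_i(1-g_i).
\]
When $Z\succ0$, the eigenvalues $w_1,\ldots,w_d$ of $W_i$ lie in $[0,1)$, and
\[
g_i\tr(Z^{-1}H_i)=\sum_jw_j\prod_{k\ne j}(1-w_k)\le1-\prod_k(1-w_k)=1-g_i.
\]
The last two displays give
\[
\E_i\left[g_i^2\Bigl(\beta\tr(Z^{-1}\E H_i)-\tr(Z^{-1}H_i)\Bigr)\right]\ge\E_i(1-g_i)^2.
\]
Multiply \eqref{eq:euler} by $f^2$ and take expectations. Together with \eqref{eq:lsi}, this yields
\[
\Ent(f^2)+2\delta\,\E\left[f^2\tr(Z^{-1})\right]\le2d\,\E f^2.
\]
For the probability density $\rho=f^2/\E f^2$, this says that $\E[\rho\log\rho+2\delta\rho\tr(Z^{-1})]\le2d$. Since $\rho>0$ exactly when $Z\succ0$, Jensen's inequality gives
\[
\E\left[\mathbf 1_{\{Z\succ0\}}\,e^{-2\delta\tr(Z^{-1})}\right]=\E\left[\rho\,e^{-\log\rho-2\delta\tr(Z^{-1})}\right]\ge e^{-2d}.\qedhere
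\]
\end{proof}

The factor $e^{-2\delta\tr(Z^{-1})}$ in Lemma~\ref{lem:entropy} pays for the small summands.

\begin{proof}[Proof of \eqref{eq:two}]
Put $u=\eps^{1/3}\le\frac14$ and $\beta=\frac1{1-u}\le\frac43$. Let $H_i=X_i\mathbf 1_{\{\tr X_i>u^2\}}$. By Markov's inequality, $\Pp(H_i\ne0)\le u$.

Let $L_i$ have the law of $X_i$ conditioned on $\tr X_i\le u^2$, and take all the $H_i$ and $L_i$ independent. The matrix that equals $H_i$ when $H_i\ne0$, and $L_i$ otherwise, has the law of $X_i$ and is at most $H_i+L_i$. It therefore suffices to prove \eqref{eq:two} for $\sum_i(H_i+L_i)$. Writing $B=\sum_i\E L_i$, we have
\begin{equation}\label{eq:means}
\E\tr L_i\le\beta u^3,\qquad B+\beta\sum_{i=1}^n\E H_i\preceq\beta I.
\end{equation}

Define $Z$ as in Lemma~\ref{lem:entropy}, with $\delta=2u$. Condition on $H_1,\ldots,H_n$, and suppose that $Z\succ0$. Set
\[
K=(Z+uI)^{-1},\qquad Z'=K^{-1}+\left(1+\frac u2\right)B-\sum_{i=1}^nL_i.
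\]
Since $K\preceq u^{-1}I$, we have $\tr(KL_i)\le u$ and $t_i=\E\tr(KL_i)\le\beta u^2\le u/3$. In particular, $1/(1-t_i)\le1+u/2$, so Lemma~\ref{lem:det} gives $\E\detp Z'\ge1/\det K$.

Apply Lemma~\ref{lem:reduction} to $Z'$ with $\Theta=0$ and $c=1$. Using $e^{-y}\le1-y+y^2/2$ for $y\ge0$, we obtain
\begin{align*}
-\log\Pp(Z'\succ0\mid H_1,\ldots,H_n)&\le(2+u)\tr(KB)+\sum_{i=1}^n\log\E e^{-2\tr(KL_i)}\\
&\le u\tr(KB)+2\sum_{i=1}^n\E\bigl(\tr(KL_i)\bigr)^2\\
&\le3u\tr(KB)\le4u\tr(Z^{-1}).
\end{align*}
The last step uses $B\preceq\frac43I$ and $K\preceq Z^{-1}$. By Lemma~\ref{lem:entropy}, both $Z$ and $Z'$ are positive definite with probability at least $e^{-2d}$. On this event, \eqref{eq:means} gives
\[
\sum_{i=1}^n(H_i+L_i)\prec3uI+\beta\sum_{i=1}^n\E H_i+\left(1+\frac u2\right)B\preceq\left(3u+\beta+\frac{\beta u}2\right)I\preceq(1+5u)I.\qedhere
\]
\end{proof}

For sharpness, we use a Wishart matrix with a random number of terms. To keep its norm near one, the number of terms must be unusually small.

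\begin{proof}[Proof of the converse in Theorem~\ref{thm:two}]
Fix $c<2$. For $0<y<L$, let
\[
J(L,y)=L-y-y\log(L/y).
\]
As $s\to\infty$,
\[
J\bigl((1+s)^2,s^2\bigr)=2s+1-2s^2\log(1+1/s)\longrightarrow2.
\]
We can therefore choose $s$, put $L=(1+s)^2$, and choose $y\in(s^2,L)$ such that $J(L,y)>c$. Choose $\eta>0$ so that $r=\sqrt{L(1+\eta)}$ is less than $1+\sqrt y$.

Given $d$ and $\eps$, take $n\ge\max(Ld,d/\eps)$ and let
\[
X_i=\frac{\xi_i}{Ld}\,\gamma_i\gamma_i^{\mathsf T}.
\]
Here the $\gamma_i$ are standard Gaussian vectors in $\mathbb R^d$, the $\xi_i$ are Bernoulli variables with expectation $Ld/n$, and all are independent. Then $\E X_i=I/n$, so \eqref{eq:hyp} holds.

Let $N=\sum_i\xi_i$. Chernoff's bound gives $\Pp(N\le yd)\le e^{-dJ(L,y)}$. When $N>yd$, keep only the first $\lceil yd\rceil$ nonzero summands. This shows that
\[
\Pp\left(\Big\|\sum_{i=1}^nX_i\Big\|\le1+\eta\right)\le e^{-dJ(L,y)}+\Pp\left(\|G\|\le r\sqrt d\right),
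\]
where $G$ is a $d\times\lceil yd\rceil$ matrix of independent standard Gaussian entries.

Let $F(G)$ be the Frobenius distance from $G$ to the operator norm ball of radius $r\sqrt d$. This is a $1$-Lipschitz function, and $F(G)^2=\sum_j(\sigma_j-r\sqrt d)_+^2$, where the $\sigma_j$ are the singular values of $G$. By the Marchenko--Pastur theorem \cite{MP}, the empirical law of the $\sigma_j/\sqrt d$ converges in probability to a law whose support has upper edge $1+\sqrt y>r$. Hence the median of $F(G)$ is at least $c'd$ for large $d$, where $c'>0$ does not depend on $d$.

Gaussian concentration about the median \cite[Chapter~10]{BLM} now gives $\Pp(F(G)=0)\le e^{-(c'd)^2/2}$. For large $d$, the sum $e^{-dJ(L,y)}+e^{-(c'd)^2/2}$ is less than $e^{-cd}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:coeff}}\label{sec:4}

When each summand varies along a fixed ray, Jensen's inequality takes the place of Lemma~\ref{lem:det}, and a convex minimization takes the place of Lemma~\ref{lem:fixed}.

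\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Let $Z=I+\sum_i(1-\xi_i)M_i$. Since $\psi(\Theta)\ge\tr\Theta$, the function $\psi(\Theta)-\log\det\Theta$ attains its minimum over $\Theta\succ0$ at some $K$. Its gradient vanishes there, so
\[
K^{-1}=\E_KZ=I+\sum_{i=1}^n(1-\E_K\xi_i)M_i\succeq I.
\]
The inequality holds because the tilt reweights each $\xi_i$ by a nonincreasing function of $\xi_i$.

For Hermitian $Y$ and $M\succeq0$, the function $s\mapsto\detp(Y+sM)$ is convex. Indeed, it either vanishes identically or, by Lemma~\ref{lem:stable}(a), is a product of positive parts of nondecreasing affine functions. The $\xi_i$ remain independent under the tilt. Applying Jensen's inequality to each in turn gives
\[
\E_K\detp Z\ge\detp(\E_KZ)=\frac1{\det K}.
\]

Let $h(s)=\psi(sK)$ for $s>0$. Then $h\ge0$ and $h'(1)=\tr(K\E_KZ)=d$. We can write
\[
h(s)=s\tr K+\sum_{i=1}^n\log\E e^{s\zeta_i},\qquad\zeta_i=(1-\xi_i)\tr(KM_i).
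\]
Since $K\preceq I$ and $\tr M_i\le1$, we have $\zeta_i\le1$. Under the tilt by $sK$, the expectation of $\zeta_i$ is nonnegative, so its third central moment is at most its variance. Hence $h'\ge0$ and $h'''\le h''$, and $e^{-s}h''(s)$ is nonincreasing. It follows that
\[
d\ge\int_0^1h''(s)\,ds\ge(1-e^{-1})\,h''(1).
\]
By Taylor's formula,
\[
h(5/2)-2h(1)\le\frac32d+h''(1)\int_1^{5/2}\Big(\frac52-s\Big)e^{s-1}\,ds\le\left(\frac32+\frac{e^{3/2}-5/2}{1-e^{-1}}\right)d<4.7d.
\]
Lemma~\ref{lem:reduction}, with $\Theta=K$ and $c=4$, now gives
\[
-\log\Pp(Z\succ0)\le2d(\log4-1)+4.7d<6d.\qedhere
\]
\end{proof}

The constants $4$ and $6$ have not been optimized. Theorem~\ref{thm:two} suggests that Theorem~\ref{thm:main} should hold with $e^{-2d}$ at the exact threshold $(1+\sqrt\eps)^2$, and this remains open.

\end{document}
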